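\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sd}{\mathsf d}
\newcommand{\sn}{\mathsf n}
\newcommand{\sm}{\mathsf m}
\newcommand{\opp}{\mathrm i}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of the global shadow lemma]
{A short proof of the global shadow lemma for relatively Morse groups}
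\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Oh established a global shadow lemma for Patterson--Sullivan
measures of relatively Morse subgroups of semisimple Lie groups. We give
a short proof of their theorem, for symmetric and nonsymmetric linear
forms alike. We compute the total mass of the conformal density at a
point of a cusp, and show that every shadow of that point carries a
definite proportion of it. The growth of peripheral subgroups is found by
linear algebra instead of resolution of singularities. This yields the
estimate directly in the sharp form due to Wang, with no polynomial factor.
\end{abstract}

\maketitle

\section{Introduction}

A shadow lemma turns the transformation rule of a Patterson--Sullivan
measure into an estimate for its mass at a given place and scale. It is
called global if the center of the shadow may lie deep in a cusp. The
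purpose of this paper is to give a short proof of the global shadow lemma
of Kim--Oh \cite{KO} in higher rank. We first recall its model in real
hyperbolic space.

Write $O_R(y,x)$ for the set of endpoints of the geodesic rays from $y$
that meet the open $R$-ball about $x$. For a non-elementary discrete
group $\Ga$ of isometries of $\mathbb H^n$, with critical exponent
$\delta_\Ga$ and Patterson--Sullivan measure $\nu$, Sullivan \cite{Su}
proved that $\nu(O_R(o,\ga o))\asymp e^{-\delta_\Ga d(o,\ga o)}$ for
large $R$, uniformly in $\ga\in\Ga$.

\subsection*{Geometrically finite groups}
Inside a cusp, Sullivan's estimate needs a correction, which involves the
critical exponent $\delta_\sP$ of the cusp group $\sP$.

\begin{theorem}[{Stratmann--Velani \cite[Theorem 2]{SV}}]
Suppose that $\Ga$ is geometrically finite and $R$ is large. If $x$ lies
on a ray from $o$ to a limit point, and in a cusp horoball with
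stabilizer $\sP$, then
\[
 \nu(O_R(o,x))\asymp
 e^{-\delta_\Ga d(o,x)}e^{(2\delta_\sP-\delta_\Ga)d(\Ga o,x)}.
\]
\end{theorem}

\subsection*{Relatively Morse groups}
Consider now a connected semisimple real algebraic group $G=KA^+K$, with
symmetric space $X=G/K$, Cartan projection $\mu:G\to\fa^+$ and opposition
involution $\opp$. Let $\theta=\opp(\theta)$ be a non-empty set of simple
roots, and let $\fa_\theta^*\subset\fa^*$ be the span of the
corresponding fundamental weights.

Let $\Ga<G$ be discrete and non-elementary hyperbolic relative to a
finite family $\cP$ of finitely generated infinite subgroups. Let $(Y,d)$
be a Gromov model with family of horoballs $\cB$ (see
Section~\ref{sec.model}), and fix $o\in Y$. Given an equivariant
quasi-isometric embedding $f:Y\to X$, choose $\tilde x\in G$ with
$\tilde xK=f(x)$ for each $x\in Y$, and let $\cL_f$ be the asymptotic
cone of $\{\mu(\tilde x^{-1}\tilde y):x,y\in Y\}$. One says that $\Ga$ is
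\emph{$\theta$-Morse relative to $\cP$} if $Y$ and $f$ can be chosen so
that no $\alpha\in\theta$ vanishes at a point of $\cL_f-\{0\}$. In that
case $f$ extends continuously to an equivariant homeomorphism from
$\partial Y$ onto the limit set $\Lambda_\theta\subset G/P_\theta$
\cite[Theorem 1.4]{KLP}.

For $\phi\in\fa^*$, put $\bar\phi=\frac12(\phi+\phi\circ\opp)$ and
\[
 \sd_\phi(x,y)=\phi(\mu(\tilde x^{-1}\tilde y)),\qquad
 \sd_\phi(\Ga o,x)=\inf_{\ga\in\Ga}\sd_\phi(\ga o,x).
\]
For $H<\Ga$, let $\delta_\phi(H)$ be the critical exponent of
$\sum_{g\in H}e^{-s\phi(\mu(g))}$.

\begin{theorem}[Global Shadow Lemma]\label{thm.main}
Suppose that $\Ga$ is $\theta$-Morse relative to $\cP$, that
$\psi\in\fa_\theta^*$ is positive on $\cL_f-\{0\}$, and that
$\delta_\psi(\Ga)=1$. Let $\nu$ be a $(\Ga,\psi)$-Patterson--Sullivan
measure and let $R$ be sufficiently large. If the stabilizer of
$B\in\cB$ is conjugate to $\sP\in\cP$, then for all $x\in B$,
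\[
 \nu(f(O_R(o,x)))\asymp
 e^{-\sd_\psi(o,x)}\,e^{\sd_\psi(\Ga o,x)}\,
 e^{2(\delta_{\bar\psi}(\sP)-1)\sd_{\bar\psi}(\Ga o,x)},
\]
with constants independent of $x$ and $B$. Moreover, for $T\ge0$,
\[
 \#\{g\in\sP:\bar\psi(\mu(g))\le T\}\asymp e^{\delta_{\bar\psi}(\sP)T}.
\]
\end{theorem}

In \cite[Theorem 1.4]{KO} the right-hand side of the first estimate has
the further factor
$(C_0+\sd_{\bar\psi}(\Ga o,x))^{a_{\bar\psi}(\sP)}$, where
$a_{\bar\psi}(\sP)$ is the degree of the polynomial term in the growth of
$\sP$. Our second estimate says that $a_{\bar\psi}(\sP)=0$, so
Theorem~\ref{thm.main} contains theirs. This vanishing was asked about in
\cite{KO} and first proved by Wang \cite{W2}. Only the proof given here
is new.

\begin{remark}
Global shadow lemmas were proved by Schapira \cite{Sc} in variable
negative curvature and by Bray--Tiozzo \cite{BT} in Gromov hyperbolic
spaces, under growth assumptions on the cusps. For symmetric $\psi$,
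Reyes--Wang \cite[Theorem D]{RW} showed that $\sd_\psi$ is a hyperbolic
metric up to a bounded error. This opens a second route to the symmetric
case, through the argument of \cite{BT} and the counting results of
\cite{KO} or \cite{W2}.
\end{remark}

\subsection*{On the proof}
Kim and Oh count peripheral elements by resolution of singularities and
develop estimates for vector-valued Gromov products. They then measure
shadows toward parabolic points, measure the complements of those
shadows, and combine the results in three cases. Wang's refinement also
uses resolution of singularities. We rely instead on three observations.

\begin{enumerate}
\item Let $\nu_x$ be the conformal density at a point $x$ of a cusp. Its
total mass is a single sum over $\sP$. The part of the boundary
``below'' $x$ and the part ``above'' $x$ each carry a definite share of
this mass, and every shadow of $x$ contains one of the two. So there is
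only one quantity to compute, wherever $x$ is viewed from.
\item The operator norm on $\sP$ is almost ultrametric. On the associated
Lie algebra of nilpotent matrices, this forces the sets
$\{Z:Z^{k+1}=0\}$ to be subspaces, and norm balls to be comparable to
boxes adapted to them.
\item The coarse additivity of $\sd_\psi$ along geodesics follows from
one telescoping sum.
\end{enumerate}

Several ideas are borrowed. Tiling the boundary by $\sP$-translates of a
compact set is the standard device of \cite{Sc,BT,KO}. The comparison of
a shadow with the total mass is modeled on Roblin's shadow principle
\cite{Ro}. The almost ultrametric inequality, and the idea of moving it
to the Lie algebra, appear in Wang's papers \cite{W1,W2}, the former from
joint work with Reyes. Coarse additivity is known
\cite[Corollary 4.12]{DKO}; our argument for it is in the spirit of the
avalanche principle \cite{GS} and of \cite{BPS}.

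We use no result of \cite{KO,BT,RW,W1,W2}, and we do not use the ordinary
shadow lemma. Apart from the boundary map, which is needed to state the
theorem, we quote only basic hyperbolic geometry, the representations of
Section~\ref{sec.prelim}, and three classical facts on nilpotent groups
stated in Section~\ref{sec.count}.

\section{Preliminaries}\label{sec.prelim}

We write $a\approx b$ if $a-b=O(1)$, $a\ll b$ if $a\le Cb$, and
$a\asymp b$ if $a\ll b\ll a$. Constants depend only on the fixed data,
and on $R$ in statements that involve $R$. We put $a^+=\max(a,0)$.

Recall that $\mu(g^{-1})=\opp\mu(g)$, that $\norm{\mu(g^{-1}g')}$ is the
distance from $gK$ to $g'K$ in $X$, and that
\begin{equation}\label{eq.lip}
 \norm{\mu(g_1gg_2)-\mu(g)}\le\norm{\mu(g_1)}+\norm{\mu(g_2)}.
\end{equation}

\subsection*{Representations}
For each $\alpha\in\theta$ there is a representation
$\rho_\alpha:G\to\SL(V_\alpha)$ on a Euclidean space with the following
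properties (\cite{Ti}; see \cite[Section 6.8]{BQ}). The group
$\rho_\alpha(K)$ is orthogonal and $\rho_\alpha(A^+)$ consists of
symmetric matrices. The highest weight $\chi_\alpha$ is a positive
multiple of the fundamental weight of $\alpha$, so the $\chi_\alpha$ form
a basis of $\fa_\theta^*$. The highest weight space is a
$P_\theta$-invariant line $\R v_\alpha$. If $s_1\ge s_2\ge\cdots$ are the
singular values of $\rho_\alpha(g)$, then
\begin{equation}\label{eq.rep}
 \norm{\rho_\alpha(g)}=s_1=e^{\chi_\alpha(\mu(g))},\qquad
 s_2/s_1=e^{-\alpha(\mu(g))}.
\end{equation}
The determinant being $1$, we have $s_2\ge s_1^{-1}$, so
$\alpha\le2\chi_\alpha$ on $\fa^+$.

\subsection*{Busemann map}
The Busemann map $\beta^\theta$ of Quint \cite{Qu} is determined by
\[
 \chi_\alpha(\beta^\theta_\xi(g,g'))
 =\log\frac{\norm{\rho_\alpha(g^{-1}k)v_\alpha}}
           {\norm{\rho_\alpha(g'^{-1}k)v_\alpha}}
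 \qquad(\alpha\in\theta,\ \xi=kP_\theta,\ k\in K).
\]
A sequence $g_i\in k_iA^+K$, with $k_i\in K$, \emph{converges} to $\xi$
if $k_iP_\theta\to\xi$ and $\alpha(\mu(g_i))\to\infty$ for all
$\alpha\in\theta$. The continuity of $f$ at $\partial Y$ is meant in this
sense. For such a sequence, $\rho_\alpha(g_i)/\norm{\rho_\alpha(g_i)}$ is
asymptotic to a matrix of norm one with image
$\R\rho_\alpha(k_i)v_\alpha$. Hence, for $\phi=\chi_\alpha$ and so for
all $\phi\in\fa_\theta^*$,
\begin{equation}\label{eq.buslim}
 \phi(\beta^\theta_\xi(g,g'))
 =\lim_{i\to\infty}\phi\bigl(\mu(g^{-1}g_i)-\mu(g'^{-1}g_i)\bigr).
\end{equation}

\subsection*{Patterson--Sullivan measures}
A Borel probability measure $\nu$ on $\Lambda_\theta$ is a
\emph{$(\Ga,\psi)$-Patterson--Sullivan measure} if
$d\ga_*\nu(\xi)=e^{\psi(\beta^\theta_\xi(e,\ga))}d\nu(\xi)$ for all
$\ga\in\Ga$. From now on we use $f$ to identify $\partial Y$ with
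$\Lambda_\theta$. For $x\in Y$ define
\[
 d\nu_x(\xi)=e^{\psi(\beta^\theta_\xi(e,\tilde x))}\,d\nu(\xi).
\]
These are finite measures, $\ga_*\nu_x=\nu_{\ga x}$, and
$\nu_o\asymp\nu$.

\section{Cusps in Gromov models}\label{sec.model}

A \emph{Gromov model} \cite{KL} for $(\Ga,\cP)$ is a proper geodesic
hyperbolic space $Y$ with a properly discontinuous isometric $\Ga$-action
and an invariant family $\cB$ of disjoint open horoballs. The stabilizers
of the horoballs are the conjugates of the members of $\cP$, and $\Ga$ is
cocompact on $Y-\bigcup\cB$. Finally, $Y$ is \emph{taut}: every point is
uniformly close to a bi-infinite geodesic.

A horoball $B$ at $p\in\partial Y$ satisfies
$\{h\le0\}\subset B\subset\{h\le C\}$ for a horofunction $h$ at $p$. The
function $h$ is $1$-Lipschitz, and
\begin{equation}\label{eq.horo}
 h(u)-h(v)\approx d(u,v)\quad
 \text{whenever $v$ lies on a geodesic ray $[u,p)$.}
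\end{equation}
The boundary $\partial Y$ is the Bowditch boundary. In particular, $\Ga$
fixes no point of $\partial Y$, and $\cB$ consists of finitely many
orbits. The stabilizer of $B$ is that of $p$, and it is cocompact on
$\partial Y-\{p\}$.

Fix $\kappa$ so that all geodesic triangles with vertices in
$Y\cup\partial Y$ are $\kappa$-thin. We use freely that a triangle has a
point close to all three sides, and that geodesics with nearby endpoints
fellow travel. We say that $x$ is \emph{near} $y$, and write
$x\approx y$, if $d(x,y)=O(1)$.

For each $\sP\in\cP$, fix the following: the horoball $B$ stabilized by
$\sP$, with its base $p$ and horofunction $h$; a compact set
$Q\subset\partial Y-\{p\}$ with $\sP Q=\partial Y-\{p\}$; and a unit
speed ray $(x_t)_{t\ge0}$ from $o$ to $p$. For $g\in\sP$ put
\[
 \tau(g)=\tfrac12d(o,go).
\]
The orbit $\sP o$ stays at bounded distance from the frontier of $B$,
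where $h$ is bounded. The orbit $\Ga o$ stays at bounded distance from
$Y-\bigcup\cB$, where $h>0$. Together with \eqref{eq.horo}, this gives
\begin{equation}\label{eq.height}
 h(gx_t)\approx-t\quad(g\in\sP,\ t\ge0),\qquad
 h\ge-O(1)\ \text{ on }\Ga o.
\end{equation}

\begin{lemma}\label{lem.tripod}
Let $g,g'\in\sP$.
\begin{enumerate}
\item If $t\ge\tau(g)$, then $gx_t\approx x_t$. If $t\le\tau(g)$, then
$x_t$ is near $[o,go]$.
\item $\tau(gg')\le\max(\tau(g),\tau(g'))+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the triangle $o,go,p$, some $z\in[o,go]$ satisfies
$x_s\approx z\approx gx_{s'}$ for some $s,s'$. Then
$s+s'\approx d(o,go)$, and $s\approx s'$ by \eqref{eq.height}. Hence
$x_{\tau(g)}\approx z\approx gx_{\tau(g)}$, and (1) follows by fellow
traveling. For $t=\max(\tau(g),\tau(g'))$ we get
$gg'x_t\approx gx_t\approx x_t$, so $d(o,gg'o)\le2t+O(1)$.
\end{proof}

\begin{lemma}\label{lem.tiles}
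\begin{enumerate}
\item Let $g\in\sP$, $\eta\in gQ$ and $t\ge0$. Every geodesic $(\eta,p)$
passes near $gx_t$, and $d(z,gx_t)\approx|h(z)+t|$ for $z\in(\eta,p)$.
\item For the same $g,\eta,t$, every ray $[x_t,\eta)$ passes near $go$.
\item The sets $gQ$, $g\in\sP$, have bounded overlap.
\item Every $z\in Y$ satisfies $d(z,\sP o)\le|h(z)|+O(1)$. Every $z\in B$
is near $gx_t$ for some $g\in\sP$ and $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $Q$ is compact, $(\eta,p)$ passes near $go$, and from there on
it fellow travels with $g[o,p)$. Apply \eqref{eq.horo} and
\eqref{eq.height}.

(2) The function $h$ is bounded above on $[o,p)$, say by $C_1$. Take
$z\in(\eta,p)$ with $h(z)=C_1+\kappa+1$. Then $z\approx go$ by (1). As
$z$ is not within $\kappa$ of $[x_t,p)$, it is within $\kappa$ of
$[x_t,\eta)$.

(3) If $\eta\in gQ\cap g'Q$, then by (1) both $go$ and $g'o$ are near a
point of $(\eta,p)$ where $h=0$. Now use proper discontinuity.

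(4) By tautness and thin triangles, $z$ is near a geodesic $(\eta,p)$.
Apply (1), first with $t=0$ and then with $t=(-h(z))^+$.
\end{proof}

The next lemma is what removes the case analysis from the proof.

\begin{lemma}\label{lem.two}
There are $t_0,R_0>0$ such that for all $y\in Y$ and $t\ge0$, the shadow
$O_{R_0}(y,x_t)$ contains at least one of the sets
\[
 A_t^-=\bigcup_{g\in\sP,\ \tau(g)\le t}gQ,\qquad
 A_t^+=\bigcup_{g\in\sP,\ \tau(g)>t+t_0}gQ.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem.tripod}(1) and \ref{lem.tiles}(1), there is $r$ such
that $(\eta,p)$ passes within $r$ of $x_t$ for all $\eta\in A_t^-$. On
the other hand, if $\eta\in gQ$ and $z\in(\eta,p)$, then
$d(z,gx_t)\approx|h(z)-h(x_t)|\le d(z,x_t)$, so
\[
 2\tau(g)-2t\le d(x_t,gx_t)\le2d(z,x_t)+O(1).
\]
Thus we can fix $t_0$ so that $(\eta,p)$ stays farther than $r+2\kappa$
from $x_t$ for all $\eta\in A_t^+$.

Now use the thinness of the triangles $y,p,\eta$. If $[y,p)$ stays
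farther than $r+\kappa$ from $x_t$, then $[y,\eta)$ passes within
$r+\kappa$ of $x_t$ for all $\eta\in A_t^-$. Otherwise, $[y,\eta)$ passes
within $r+2\kappa$ of $x_t$ for all $\eta\in A_t^+$.
\end{proof}

\section{Relatively Morse groups}\label{sec.morse}

Call $\phi\in\fa^*$ \emph{positive} if it is positive on $\cL_f-\{0\}$.
For $\alpha\in\theta$, the form $\alpha$ is positive by the Morse
hypothesis, and hence so is $\chi_\alpha$. If $\phi$ is positive, so are
$\phi\circ\opp$ and $\bar\phi$, since $\cL_f$ is $\opp$-invariant.

The function $\sd_\phi$ is $\Ga$-invariant, and
$\sd_{\phi\circ\opp}(x,y)=\sd_\phi(y,x)$. By \eqref{eq.lip}, it changes
by a bounded amount when its arguments move a bounded distance, and
$\sd_\phi(o,\ga o)\approx\phi(\mu(\ga))$. If $\phi$ is positive, then
$\phi(v)\gg\norm v$ for all large vectors
$v=\mu(\tilde x^{-1}\tilde y)$, because their directions accumulate only
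in $\cL_f$. As $f$ is a quasi-isometric embedding, there are $c,C>0$ with
\begin{equation}\label{eq.qi}
 c\,d(x,y)-C\le\sd_\phi(x,y)\le C\,d(x,y)+C
 \qquad(\phi\text{ positive}).
\end{equation}

\begin{proposition}\label{prop.add}
Let $\phi\in\fa_\theta^*$ and $R>0$. If $y$ is within $R$ of a geodesic
$[x,z]$, then $\sd_\phi(x,z)\approx\sd_\phi(x,y)+\sd_\phi(y,z)$.
\end{proposition}

\begin{proof}
We may assume that $\phi=\chi_\alpha$. After bounded moves, we may also
assume that $x=y_{-m}$, $y=y_0$ and $z=y_n$, where the $y_i$ are points
at unit spacing along a geodesic. Put
$b_{i,j}=\rho_\alpha(\tilde y_i^{-1}\tilde y_j)$ and
$\ell_{i,j}=\log\norm{b_{i,j}}=\sd_\phi(y_i,y_j)$.

For $a,a'$ in a compact subset of $\SL(V_\alpha)$, consider the function
\[
 b\longmapsto\log\frac{\norm{aba'}\,\norm b}{\norm{ab}\,\norm{ba'}}
\]
on nonzero matrices. It is scale invariant, it is uniformly Lipschitz on
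$\{\norm b=1\}$, and it vanishes when $b$ has rank one. Since $b/\norm b$
is within $s_2(b)/s_1(b)$ of a matrix of rank one and norm one, the
function is $O(s_2(b)/s_1(b))$.

Take $a=b_{i-1,i}$, $b=b_{i,j}$ and $a'=b_{j,j+1}$ with $i\le j$. By
\eqref{eq.rep}, and \eqref{eq.qi} for the form $\alpha$,
\[
 |\ell_{i-1,j+1}-\ell_{i-1,j}-\ell_{i,j+1}+\ell_{i,j}|\ll e^{-c(j-i)}.
\]
Sum over $-m<i\le0\le j<n$. The expression inside the absolute value
telescopes to $\ell_{-m,n}-\ell_{-m,0}-\ell_{0,n}$, and the right-hand
side has bounded sum.
\end{proof}

Let $\eta\in O_R(x,y)$, and let $z\to\eta$ along a ray from $x$ that
passes within $R$ of $y$. The proposition and \eqref{eq.buslim} give
$\psi(\beta^\theta_\eta(\tilde x,\tilde y))\approx\sd_\psi(x,y)$.
Therefore
\begin{equation}\label{eq.change}
 \nu_x(E)\asymp e^{-\sd_\psi(x,y)}\nu_y(E)
 \qquad\text{for Borel sets }E\subset O_R(x,y).
\end{equation}
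In particular, $\nu_x\asymp\nu_y$ when $x\approx y$.

\subsection*{Lengths in a cusp}
For $\phi\in\fa_\theta^*$, define
\[
 L_\phi(t)=\sd_\phi(o,x_t)+\sd_\phi(x_t,o)=2\sd_{\bar\phi}(o,x_t).
\]
This is linear in $\phi$, and $L_{\bar\phi}=L_\phi$. For positive $\phi$,
Proposition~\ref{prop.add} and \eqref{eq.qi} give $c,C>0$ with
\begin{equation}\label{eq.mono}
 c(t-s)-C\le L_\phi(t)-L_\phi(s)\le C(t-s)+C\qquad(0\le s\le t).
\end{equation}

\begin{lemma}\label{lem.length}
Let $\phi\in\fa_\theta^*$ be positive. For $g\in\sP$ and $t\ge0$:
\begin{enumerate}
\item $\phi(\mu(g))\approx L_\phi(\tau(g))$;
\item $\sd_\phi(x_t,go)\approx
 \sd_\phi(x_t,o)+\bigl(\phi(\mu(g))-L_\phi(t)\bigr)^+$;
\item $\sd_\phi(\Ga o,x_t)\approx\sd_\phi(o,x_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem.tripod}(1) and Proposition~\ref{prop.add} give
\[
 \sd_\phi(x_t,go)\approx
 \begin{cases}
  \sd_\phi(gx_t,go)=\sd_\phi(x_t,o)&\text{if }t\ge\tau(g),\\
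  \phi(\mu(g))-\sd_\phi(o,x_t)&\text{if }t\le\tau(g).
 \end{cases}
\]
Comparing the two lines at $t=\tau(g)$ proves (1). By (1) and
\eqref{eq.mono}, the quantity $\phi(\mu(g))-L_\phi(t)$ is bounded above
in the first case and bounded below in the second. This proves (2).

For (3), let $\ga\in\Ga$. By \eqref{eq.height} and continuity, the
segment $[\ga o,x_t]$ has a point where $h=O(1)$. So it passes near some
$go$ with $g\in\sP$, by Lemma~\ref{lem.tiles}(4). Hence
\[
 \sd_\phi(\ga o,x_t)\approx\sd_\phi(\ga o,go)+\sd_\phi(go,x_t)
 \ge\sd_\phi(o,x_t)-O(1),
\]
where we used \eqref{eq.qi}, and (2) for the form $\phi\circ\opp$. The
opposite inequality is trivial.
\end{proof}

\section{Counting in parabolic subgroups}\label{sec.count}

Put $N_\phi(T)=\#\{g\in\sP:\phi(\mu(g))\le T\}$ and
$\sn(t)=\#\{g\in\sP:\tau(g)\le t\}$. In this section we prove the
following; the estimate for $N_\phi$ is due to Wang
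\cite[Theorem 1.1]{W2}.

\begin{theorem}\label{thm.count}
Let $\phi\in\fa_\theta^*$ be positive and let $\delta=\delta_\phi(\sP)$.
Then $0<\delta<\infty$, $\delta=\delta_{\bar\phi}(\sP)$, and for
$T,t\ge0$,
\[
 N_\phi(T)\asymp e^{\delta T},\qquad \sn(t)\asymp e^{\delta L_\phi(t)}.
\]
\end{theorem}

The theorem will follow from a statement about matrix groups.

\begin{proposition}\label{prop.matrix}
Let $\Delta<\SL_n(\R)$ be an infinite, finitely generated, discrete group
such that
\begin{equation}\label{eq.ultra}
 \norm{gg'}\le C\max(\norm g,\norm{g'})\qquad(g,g'\in\Delta).
\end{equation}
Then there is $\lambda>0$ such that
$\#\{g\in\Delta:\norm g\le r\}\asymp r^\lambda$ for $r\ge1$.
\end{proposition}

We need three classical facts.
\begin{itemize}
\item A finitely generated group of polynomial growth is virtually
nilpotent \cite{Gr}.
\item In a connected nilpotent linear algebraic group, the semisimple
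elements form a torus, and the group is the direct product of this torus
and its subgroup of unipotent elements \cite[Theorem 10.6]{Bo}.
\item A discrete unipotent subgroup of $\SL_n(\R)$ is cocompact in its
real Zariski closure $U$. Moreover, $\exp$ maps the Lie algebra $\fu$
bijectively onto $U$, and takes Lebesgue measure to Haar measure
\cite[Chapter II]{Ra}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop.matrix}]
\emph{Step 1: reduction to a unipotent group.}
Halving words repeatedly in \eqref{eq.ultra} shows that elements of word
length at most $m$ have norm $O(m^a)$, for some $a$. Applied to powers,
this shows that all eigenvalues of elements of $\Delta$ have modulus one.
By discreteness, $\norm{g-g'}\gg\norm{g^{-1}}^{-1}$ for distinct
$g,g'\in\Delta$. So the word ball of radius $m$ is a set of matrices of
norm $O(m^a)$ at mutual distances $\gg m^{-a}$, and $\Delta$ has
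polynomial growth.

Passing to a subgroup of finite index does not affect the conclusion, so
we may assume that the Zariski closure of $\Delta$ is connected and
nilpotent. In the Jordan decomposition $g=g_sg_u$, the map $g\mapsto g_u$
is then a homomorphism. The matrices $g_s$ are simultaneously
diagonalizable with eigenvalues of modulus one, so
$\norm{g_u}\asymp\norm g$. Thus the kernel is finite, and the image is
discrete and satisfies \eqref{eq.ultra} with a new constant. We may
therefore assume that $\Delta$ is a cocompact lattice in a unipotent
group $U=\exp\fu$.

Write $u=kg$ and $u'=g'k'$ with $g,g'\in\Delta$ and $k,k'$ in a compact
subset of $U$. This shows that \eqref{eq.ultra} holds on all of $U$,
again with a new constant. Put $q(Z)=\norm{e^Z}\ge1$ for $Z\in\fu$. Using
a bounded fundamental domain for $\Delta$, it is enough to show that
$\{q\le r\}$ has volume $\asymp r^\lambda$ for large $r$.

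\emph{Step 2: the inequality on $\fu$.}
For $Z,W\in\fu$ we have
\[
 Z=\sum_{j=1}^{n-1}\frac{(-1)^{j+1}}j(e^Z-1)^j,\qquad
 e^{Z\pm W}=\sum_{j=0}^{n-1}\frac{(Z\pm W)^j}{j!}.
\]
So each power $Z^j$ is a fixed linear combination of powers of $e^Z$, and
$e^{Z\pm W}$ is a fixed linear combination of words in $e^Z$ and $e^W$.
Applying \eqref{eq.ultra} to each word gives
\begin{equation}\label{eq.q}
 q(Z)\asymp\max_{0\le j<n}\norm{Z^j},\qquad
 q(Z\pm W)\ll\max(q(Z),q(W)).
\end{equation}

\emph{Step 3: the balls are boxes.}
Let $\fu_k=\{Z\in\fu:Z^{k+1}=0\}$, so that $\fu_0=0$ and
$\fu_{n-1}=\fu$. By \eqref{eq.q}, we have $Z\in\fu_k$ exactly when
$q(sZ)=O(s^k)$ as $s\to\infty$, and hence $\fu_k$ is a linear subspace.
For $1\le k<n$, choose a complement $\fv_k$ of $\fu_{k-1}$ in $\fu_k$.
Since $Z^k\ne0$ on the unit sphere of $\fv_k$,
\[
 q(Z)\asymp1+\norm Z^k\asymp1+\norm{Z^k}\qquad(Z\in\fv_k).
\]
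Fix $Z\in\fv_k$ and $W\in\fu_{k-1}$. As $s\to\infty$, \eqref{eq.q} gives
\[
 s^{k(k-1)}\norm{(Z+sW)^k}=\norm{(s^{k-1}Z+s^kW)^k}
 \ll\max\bigl(q(s^{k-1}Z),q(s^kW)\bigr)=O(s^{k(k-1)}).
\]
The polynomial $s\mapsto(Z+sW)^k$ is therefore constant, and so
$(Z+W)^k=Z^k$. It follows that, uniformly in $Z$ and $W$,
\[
 q(Z)\asymp1+\norm{(Z+W)^k}\ll q(Z+W).
\]
Writing $W=(Z+W)-Z$ in \eqref{eq.q}, we also get $q(W)\ll q(Z+W)$. Thus
$q(Z+W)\asymp\max(q(Z),q(W))$, and by induction on $k$,
\[
 q(Z_1+\dots+Z_{n-1})\asymp1+\max_k\norm{Z_k}^k\qquad(Z_k\in\fv_k).
\]
Hence $\{q\le r\}$ has volume $\asymp r^\lambda$ for large $r$, where
$\lambda=\sum_k(\dim\fv_k)/k$. This is positive because $\Delta$ is
infinite.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.count}}
Let $\alpha\in\theta$. By Lemma~\ref{lem.length}(1),
$\log\norm{\rho_\alpha(g)}\approx L_{\chi_\alpha}(\tau(g))$ for
$g\in\sP$. By \eqref{eq.mono}, the restriction $\rho_\alpha|_\sP$ has
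finite kernel and discrete image. By \eqref{eq.mono} and
Lemma~\ref{lem.tripod}(2), this image satisfies \eqref{eq.ultra}.
Proposition~\ref{prop.matrix} now gives
$N_{\chi_\alpha}(T)\asymp e^{\lambda_\alpha T}$ with $\lambda_\alpha>0$.
Using \eqref{eq.mono} once more, $\sn(t)$ lies between the two values
$N_{\chi_\alpha}(L_{\chi_\alpha}(t)\pm C)$ for some $C$. Since also
$\sn(t)\ge1$, we obtain
\[
 \log\sn(t)\approx\lambda_\alpha L_{\chi_\alpha}(t)
 \qquad\text{for every }\alpha\in\theta.
\]
Write $\phi=\sum c_\alpha\chi_\alpha$ and put
$b=\sum c_\alpha/\lambda_\alpha$. By linearity,
$L_\phi(t)\approx b\log\sn(t)$, and $b>0$ because $L_\phi(t)\to\infty$.
For any one $\alpha\in\theta$, Lemma~\ref{lem.length}(1) then gives
$\phi(\mu(g))\approx b\lambda_\alpha\chi_\alpha(\mu(g))$ on $\sP$. Hence
$N_\phi(T)\asymp e^{T/b}$ and $\delta=1/b$. Since $L_{\bar\phi}=L_\phi$,
the form $\bar\phi$ gives the same $b$.
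\qed

\section{Proof of the global shadow lemma}\label{sec.proof}

Let $\psi$ and $\nu$ be as in Theorem~\ref{thm.main}. For $\sP\in\cP$,
write $\delta=\delta_\psi(\sP)=\delta_{\bar\psi}(\sP)$, $L=L_\psi$, and
\[
 \sm(t)=e^{-\sd_\psi(x_t,o)}e^{\delta L(t)}.
\]
The main step is to show that this is both the total mass of $\nu_{x_t}$
and the mass of each shadow of $x_t$.

\begin{proposition}\label{prop.principle}
For all $y\in Y$ and $t\ge0$,
\[
 \nu_{x_t}(O_{R_0}(y,x_t))\asymp\nu_{x_t}(\partial Y)\asymp\sm(t).
\]
\end{proposition}

\begin{lemma}\label{lem.mass}
We have $\delta<1$, and for all $t\ge0$,
\[
 \nu_{x_t}(\partial Y-\{p\})\ll\sm(t),\qquad
 \nu_{x_t}(A_t^\pm)\gg\sm(t).
\]
\end{lemma}

\begin{proof}
The measure $\nu$ is quasi-invariant and $\Ga$ does not fix $p$, so $\nu$
is not concentrated at $p$. Hence $\nu_{go}(gQ)=\nu_o(Q)>0$ for
$g\in\sP$. Lemma~\ref{lem.tiles}(2), \eqref{eq.change} and
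Lemma~\ref{lem.length}(2) give
\begin{equation}\label{eq.tile}
 \nu_{x_t}(gQ)\asymp e^{-\sd_\psi(x_t,go)}
 \asymp e^{-\sd_\psi(x_t,o)}\,e^{-(\psi(\mu(g))-L(t))^+}.
\end{equation}
The sets $gQ$ have bounded overlap, so summing over $\sP$ yields
\[
 \nu_{x_t}(\partial Y-\{p\})\asymp
 e^{-\sd_\psi(x_t,o)}\int_0^\infty N_\psi(L(t)+s)\,e^{-s}\,ds.
\]
The left-hand side is finite, and $N_\psi(T)\asymp e^{\delta T}$. This
forces $\delta<1$, and the integral is then $\ll e^{\delta L(t)}$.

For the lower bounds, Theorem~\ref{thm.count} and \eqref{eq.mono} provide
$t_1>t_0$ with $\sn(t+t_1)\ge2\sn(t+t_0)$ for all $t\ge0$. Thus each of
$A_t^-$ and $A_t^+$ contains $gQ$ for at least
$\sn(t)\asymp e^{\delta L(t)}$ elements $g$ with $\tau(g)\le t+t_1$.
These elements satisfy $\psi(\mu(g))\le L(t)+O(1)$, so each contributes
$\asymp e^{-\sd_\psi(x_t,o)}$ by \eqref{eq.tile}.
\end{proof}

The hypothesis $\delta_\psi(\Ga)=1$ enters only through the next lemma.
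It is due to Canary--Zhang--Zimmer \cite[Theorems 1.1 and 1.4]{CZZ}, and
Kim--Oh quote it from there. As that proof also goes through resolution
of singularities, we give a direct one in Section~\ref{sec.atom}.

\begin{lemma}\label{lem.atom}
We have $\nu(\{p\})=0$.
\end{lemma}

\subsection*{Proof of Proposition \ref{prop.principle}}
By Lemmas \ref{lem.two}, \ref{lem.mass} and \ref{lem.atom},
\[
 \sm(t)\ll\min_\pm\nu_{x_t}(A_t^\pm)\le\nu_{x_t}(O_{R_0}(y,x_t))
 \le\nu_{x_t}(\partial Y)\ll\sm(t). \qed
\]

\subsection*{Proof of Theorem \ref{thm.main}}
The counting statement is part of Theorem~\ref{thm.count}. Let $x$ lie in
a horoball whose stabilizer is conjugate to $\sP$. By
Lemma~\ref{lem.tiles}(4), there are $\ga\in\Ga$ and $t\ge0$ with
$d(x,\ga x_t)\le r$, where $r$ is a uniform constant. For $R\ge R_0+r$,
\[
 \ga\,O_{R_0}(\ga^{-1}o,x_t)\subset O_R(o,x)\subset\partial Y.
\]
Since $\nu_x\asymp\ga_*\nu_{x_t}$, Proposition~\ref{prop.principle} gives
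$\nu_x(O_R(o,x))\asymp\sm(t)$. By \eqref{eq.change},
\[
 \nu(O_R(o,x))\asymp e^{-\sd_\psi(o,x)}\,\sm(t).
\]
Finally, by the definition of $L$ and Lemma~\ref{lem.length}(3) for
$\psi$ and $\bar\psi$,
\begin{align*}
 \log\sm(t)&=\sd_\psi(o,x_t)+2(\delta-1)\sd_{\bar\psi}(o,x_t)\\
 &\approx\sd_\psi(\Ga o,x)+2(\delta-1)\sd_{\bar\psi}(\Ga o,x).
\end{align*}
As $\cP$ is finite, all the constants are uniform.
\qed

\section{Parabolic points are not atoms}\label{sec.atom}

It remains to prove Lemma~\ref{lem.atom}. We use only the inequalities
$\delta_\psi(\sP)<1$ of Lemma~\ref{lem.mass}, whose proof did not involve
atoms. The principle that such a gap implies divergence of the Poincar\'e
series goes back to Dal'bo--Otal--Peign\'e \cite{DOP}. Cutting geodesics
as below is a familiar device in the study of growth; compare \cite{Ya}.

\subsection*{Proof of Lemma \ref{lem.atom}}
Suppose that $\nu(\{p\})>0$. We first show that
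\begin{equation}\label{eq.conv}
 \sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}<\infty.
\end{equation}
Choose $\ga_*\in\Ga$ with $\ga_*p\ne p$, and let
$S=\{\ga\in\Ga:\ga p\in O_r(o,\ga o)\}$. For every $\ga$, the side
$\ga(p,\ga_*p)$ of the triangle $o,\ga p,\ga\ga_*p$ passes near $\ga o$.
So if $r$ is a large constant, then $\ga\in S$ or $\ga\ga_*\in S$, and it
suffices to sum over $S$. For $\ga\in S$, \eqref{eq.change} gives
$\nu(\{\ga p\})\asymp e^{-\psi(\mu(\ga))}\nu(\{p\})$. If $\ga$ and
$\ga g$ both lie in $S$, with $g\in\sP$, then $o$ and $go$ are near one
ray to $p$, and so $o\approx go$ by \eqref{eq.horo} and
\eqref{eq.height}. Thus $\ga\mapsto\ga p$ has fibers of bounded size on
$S$, and \eqref{eq.conv} follows because $\nu$ is finite.

We now deduce that $\delta_\psi(\Ga)<1$, which is a contradiction. Fix
$r_1$ so that $Y_1=\{y:d(y,\Ga o)\le r_1\}$ contains $Y-\bigcup\cB$, and
let $M$ be large. Given $\ga\in\Ga$, mark points $y_0=o,y_1,\dots,y_k$
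along $[o,\ga o]$ as follows. As long as $d(y_{i-1},\ga o)\ge M$, let
$y_i$ be the first later point of $Y_1$ at distance at least $M$ from
$y_{i-1}$. Choose $\ga_i\in\Ga$ with $d(y_i,\ga_io)\le r_1$ and
$\ga_0=e$, and put $g_i=\ga_{i-1}^{-1}\ga_i$. By
Proposition~\ref{prop.add} and \eqref{eq.qi}, there is $C>0$, independent
of $M$ and $\ga$, with
\begin{equation}\label{eq.cut}
 \psi(\mu(\ga))\ge\sum_{i=1}^k\psi(\mu(g_i))-C(k+1).
\end{equation}

Either $d(y_{i-1},y_i)=M$, or the part of $[y_{i-1},y_i)$ beyond distance
$M$ from $y_{i-1}$ avoids $Y_1$ and so lies in a single horoball. In the
second case, $\ga_{i-1}o$ and $\ga_io$ are within $M+r_1$ of that
horoball. Write it as a translate $\ga'B$ of the horoball of some
$\sP\in\cP$. By \eqref{eq.height} and Lemma~\ref{lem.tiles}(4), both
points are within $M+O(1)$ of $\ga'\sP o$. Hence there is a finite
symmetric set $F\subset\Ga$, depending only on $M$ and containing $e$,
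such that $\ga\in g_1\cdots g_kF$ and every $g_i$ lies in
\[
 E=\Bigl\{g\in\bigcup_{\sP\in\cP}F\sP F:\ d(o,go)\ge M-2r_1\Bigr\}.
\]
Put $\sigma(s)=\sum_{g\in E}e^{-s\psi(\mu(g))}$. By \eqref{eq.conv}, we
can fix $M$ so that $\sigma(1)<e^{-C}$. The function $\sigma$ is finite,
and hence continuous, for $s>\max_\sP\delta_\psi(\sP)$. So
$\sigma(s)<e^{-C}$ for some $s\in(0,1)$. For this $s$, \eqref{eq.cut}
gives
\[
 \sum_{\ga\in\Ga}e^{-s\psi(\mu(\ga))}
 \le\#F\sum_{k\ge0}e^{C(k+1)}\sigma(s)^k<\infty,
\]
contradicting $\delta_\psi(\Ga)=1$.
\qed

\end{document}
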